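\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lemm}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newtheorem{fact}[df]{Fact}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ch}{\mathbb{C}[[h]]}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[A two-variable invariant for $\Z HS^3$]
{Construction of a two-variable invariant for integral homology 3-spheres via cyclotomic completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

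\begin{abstract}
Tsuji used a Heegaard splitting and a completed skein algebra to define an invariant $z(M)\in\Q[[A+1]]$ of an integral homology $3$-sphere $M$. We carry out this construction at every root of unity and in every rank. All the resulting series come from one invariant $\cZ(M)$, which lies in the cyclotomic completion of the ring of quantum integer-valued polynomials in a variable $t$. At $t=q^N$ it is the $\mathfrak{sl}_N$ invariant of Habiro and L\^e, and $z(M)$ is its expansion at $t=q^2$, $q=A^4$. It extends to a HOMFLY-PT invariant of links in $M$. The value of the $\mathfrak{sl}_N$ invariant at an $r$th root of unity turns out to depend only on $N$ modulo $r$.
\end{abstract}

\section{Introduction}

Every integral homology $3$-sphere is the result $M(\xi)$ of regluing a Heegaard splitting of $S^3$ by an element $\xi$ of the Torelli group $\mathcal I(\Sigma_{g,1})$. Using his embedding $\zeta$ of this group into the completed Kauffman bracket skein algebra, Tsuji \cite{Ts1} proved that
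\[
Z(\xi)=\sum_{i\ge0}\frac{e_*(\zeta(\xi)^i)}{(-A+A^{-1})^i\,i!}\in\Q[[A+1]]
\]
is an invariant $z(M)$ of $M=M(\xi)$. Here $e_*$ is the Kauffman bracket in $S^3$. He expected $z$ to be the Ohtsuki series \cite{Oh}, and he later constructed a HOMFLY-PT analogue with values in $\Q[\rho][[h]]$, in which the rank is a variable \cite{Ts2}; see also \cite{KMT}. These invariants are rational formal series at the single point $q=1$.

Integral invariants defined at all roots of unity are known one rank at a time. They take values in the Habiro ring
\[
\Lambda=\varprojlim_n\Z[q^{\pm1}]/((q;q)_n),\qquad (q;q)_n=(1-q)\cdots(1-q^n).
\]
Habiro \cite{H3} for $N=2$, and Habiro and L\^e \cite{HL} in general, constructed $J^{\mathfrak{sl}_N}_M\in\Lambda$. Its values are the Witten--Reshetikhin--Turaev (WRT) invariants, and its expansion at $q=1$ is the $\mathfrak{sl}_N$ Ohtsuki series. Beliakova and Gorsky \cite{BG} expressed it, for fixed $N$, through colored link invariants. For $N=2$, links in $M$ are treated by Garoufalidis and L\^e \cite{GL}. Expansions uniform in the rank were obtained for knots in $S^3$ by Fang and Zhou \cite{FZ1,FZ2}. The idea of unifying the $J^{\mathfrak{sl}_N}_M$ through $t=q^N$ is, as we recall, a conjecture of Habiro in \cite[\S7.5]{Pr}.

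The purpose of this paper is to construct an invariant that is integral, defined at all roots of unity, and uniform in the rank. Let
\[
\cR=\{f\in\Q(q)[t]\mid f(q^N)\in\Z[q^{\pm1}]\text{ for all }N\ge0\},\qquad
\widehat\cR=\varprojlim_n\cR/(q;q)_n\cR .
\]
The ring $\cR$ is that of quantum integer-valued polynomials \cite{HH}. For every $N\in\Z$, setting $t=q^N$ gives a homomorphism $\widehat\cR\to\Lambda$.

\begin{thm}[Theorem \ref{thm_main}]\label{thm_intro}
There is an invariant $\cZ(M,K)\in\widehat\cR$ of an integral homology $3$-sphere $M$ with an oriented link $K$, with the following properties. We write $\cZ_N$ for its value at $t=q^N$, and omit $K$ when it is empty.
\begin{enumerate}
\item For $r>N\ge2$, the value of $\cZ_N(M,K)$ at $q=e^{2\pi i/r}$ is the $SU(N)$ WRT invariant of $(M,K)$, normalized as in Subsection \ref{sub_main}. In particular $\cZ_N(M)=J^{\mathfrak{sl}_N}_M$.
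\item The expansion of $\cZ_2(M)|_{q=A^4}$ at $A=-1$ is $z(M)$.
\item Let $\omega$ be a root of unity of order $r$, and put $q=\omega e^h$. On each residue class of $N$ modulo $r$, the coefficient of $h^j$ in $\cZ_N(M,K)$ is a polynomial in $N$ of degree at most $(2m+1)j+\beta$. Here $m$ is the number of Dehn twists in any presentation as in Lemma \ref{lemm_presentation}, and $\beta$ is the number of components of $K$ if $r=1$ and is $0$ otherwise.
\end{enumerate}
\end{thm}

The case $j=0$ of (3) gives the congruence
\[
J^{\mathfrak{sl}_N}_M\equiv J^{\mathfrak{sl}_{N'}}_M \pmod{q^{N-N'}-1}.
\]
This identifies the values of $J^{\mathfrak{sl}_N}_M$ at roots of order $r\le N$, where the level $r-N$ is not positive: they are WRT invariants of smaller rank (Corollary \ref{cor_period}). We also prove a skein relation and a duality between $N$ and $-N$.

By (1) and (2), $z$ is the Ohtsuki series. We claim no priority for this identification, which may be known to experts. The main new assertions are the existence of $\cZ(M,K)$ in $\widehat\cR$ and statement (3). We do not compare $\cZ$ with the invariant of \cite{Ts2}.

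The proof rests on an estimate that bounds the colored invariants of a boundary link by those of the Hopf link, with no loss as $N$ grows (Proposition \ref{prop_max}). Several ingredients are borrowed. Replacing surgery by a twist element, and treating one component at a time through the center of the quantum group, are ideas of Habiro \cite{H3}, developed in \cite{HL,BG}. The description of boundary links by commutators is from \cite{H2}, and Suzuki \cite{Su} used it to prove divisibility results for $\mathfrak{sl}_2$. The existence theorems of \cite{Ts1,H3,HL} are needed only to identify specializations of $\cZ$.

\tableofcontents

\section{Mapping class groups and boundary links}

We use the notation of \cite{Ts1}. Thus $S^3=H_g^+\cup H_g^-$ is the standard splitting, and $e:\Sigma_{g,1}\times[0,1]\to S^3$ is a collar of the punctured Heegaard surface with $H_g^+$ below. Let $\mathcal K(\Sigma_{g,1})$ be the subgroup of the Torelli group generated by the Dehn twists $t_c$ along separating curves.

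Our orientation conventions are that a positive curl has Kauffman bracket $-A^3$ and that $t_c$ corresponds to $(-1)$-surgery. (In \cite[Section 4]{Ts1} surgery coefficients are recorded with the opposite sign. Reversing the orientation of $M$ exchanges $q$ and $q^{-1}$.)

\begin{df}
A pair $(C,K)$ of disjoint, oriented, $0$-framed links in $S^3$ is admissible if the components $C_1,\dots,C_m$ of $C$ bound disjoint connected Seifert surfaces that miss $K$.
\end{df}

For such a pair, each $C_i$ has linking number zero with every other component of $C\cup K$.

\begin{fact}[Morita \cite{Mo}]\label{fact_morita}
Every integral homology $3$-sphere is $M(\xi)$ for some $g$ and some $\xi\in\mathcal K(\Sigma_{g,1})$.
\end{fact}

\begin{lemm}\label{lemm_presentation}
Every pair $(M,K)$ has a presentation
\[
M=M(t_{c_1}^{\epsilon_1}\cdots t_{c_m}^{\epsilon_m}),\qquad K\subset H_g^+\setminus\operatorname{im}e,
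\]
with $c_i$ separating and $\epsilon_i=\pm1$. Put $C_i=e(c_i\times\{1-\frac{i}{m+1}\})$. Then $(C,K)$ is admissible, and $(M,K)$ is obtained from $(S^3,K)$ by $(-\epsilon_i)$-surgery on the $C_i$.
\end{lemm}

\begin{proof}
Take a Heegaard splitting of $M$ with $K$ in one handlebody. By the Reidemeister--Singer theorem it has a common stabilization with a splitting given by Fact \ref{fact_morita}. This gives the presentation. Each $C_i$ bounds a subsurface of its own level. Hence the pair is admissible and the surface framings are zero. The last assertion is the surgery description of a Dehn twist.
\end{proof}

\section{Proof of main theorem}

\subsection{Cyclotomic completions and colored links}

Throughout, $\omega$ is a root of unity and $r$ is its order. Substituting $q=\omega e^h$ defines $T_\omega:\Lambda\to\Ch$. We write $\ord$ for the $h$-adic valuation, and $\N=\{0,1,\dots\}$.

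\begin{fact}[Habiro \cite{H1}; see also {\cite[\S1.2]{HL}}]\label{fact_habiro}
The map $T_1$ is injective. An element of $\Lambda$ is determined by its values at infinitely many roots of unity of prime order.
\end{fact}

If $P$ is a product of cyclotomic polynomials, then $\Lambda/P\Lambda=\Z[q]/(P)$. So $P$ divides $f\in\Lambda$ exactly when $\ord T_\omega f\ge\ord T_\omega P$ for all $\omega$. Consequently a sequence in $\Lambda$ converges if and only if its image under each $T_\omega$ does. We regard $\Lambda$ as a closed subring of $\prod_\omega\Ch$.

Call a function from $\N^d$ or $\Z^d$ to $\C((h))$ \emph{quasi-polynomial} if each of its coefficients is a polynomial on each coset of $r\Z^d$. A quasi-polynomial function on $\N^d$ has a unique quasi-polynomial extension to $\Z^d$. Put
\[
\mathsf b_k(t)=\prod_{i=0}^{k-1}\frac{t-q^i}{q^k-q^i}.
\]
For $n\in\Z$, the value $\mathsf b_k(q^n)\in\Z[q^{\pm1}]$ is a Gaussian binomial coefficient. It is $0$ for $0\le n<k$ and $1$ for $n=k$. Hence the $\mathsf b_k$ form a $\Z[q^{\pm1}]$-basis of $\cR$, and $\widehat\cR$ consists of the series $\sum a_k\mathsf b_k$ with $a_k\to0$ in $\Lambda$. The next lemma is a form of the $q$-Mahler expansion \cite{Co}.

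\begin{lemm}\label{lemm_newton}
Let $F:\N^d\to\Lambda$ be such that $T_\omega F$ is quasi-polynomial for every $\omega$. Then
\[
F(n)=\sum_{k\in\N^d}a_k\,\mathsf b_{k_1}(q^{n_1})\cdots\mathsf b_{k_d}(q^{n_d})
\]
for unique $a_k$. They lie in the $\Z[q]$-span of the values of $F$ and tend to $0$. The series converges uniformly on $\Z^d$, and $T_\omega$ of its sum is the quasi-polynomial extension of $T_\omega F$.
\end{lemm}

\begin{proof}
Existence and uniqueness follow from triangularity. Let $E_i$ be the shift of $n_i$ by $1$. The operator $\prod_{l<k}(E_i-q^l)$ is monic of degree $k$ and kills $\mathsf b_j(q^{n_i})$ for $j<k$. Therefore
\[
a_k=\Big(\prod_{i=1}^d\prod_{0\le l<k_i}(E_i-q^l)\,F\Big)(0).
\]
At $\omega$ we have $\prod_{l<k_i}(E_i-q^l)\in(E_i^r-1,h)^{\lfloor k_i/r\rfloor}$. Given $j$, there is $s$ such that every $(E_i^r-1)^s$ kills $T_\omega F$ modulo $h^j$. So $\ord T_\omega a_k\ge j$ once some $k_i\ge r(s+j)$, and $a_k\to0$. The last assertion holds because each $\mathsf b_k(q^n)$ is integral and quasi-polynomial on $\Z$.
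\end{proof}

Fix an admissible pair $(C,K)$, and put $v=q^{1/2}$. Let $|K|$ be the number of components of $K$, and $w(K)$ the sum of the entries of its linking matrix. For $N\ge1$ put
\[
B_N=\Z[x_1^{\pm1},\dots,x_N^{\pm1}]^{S_N},\qquad p_l=\sum_ix_i^l\quad(l\in\Z).
\]
The ring $B_N$ has the basis of Schur functions $s_\mu$, where $\mu\in\Z^N$ is dominant. Write $|\mu|=\sum\mu_i$. Let $V_\mu$ be the corresponding $U_v(\mathfrak{gl}_N)$-module and $V$ the vector representation. In terms of the Reshetikhin--Turaev invariant $J_{C\cup K}\in\Z[v^{\pm1}]$, define a multilinear form on $B_N$ by
\[
\br{s_{\mu^1},\dots,s_{\mu^m}}_N
=v^{(N-1)(\sum|\mu^i|+|K|)-Nw(K)}J_{C\cup K}(V_{\mu^1},\dots,V_{\mu^m},V,\dots,V).
\]
We extend scalars freely. For $N=0$ put $B_0=\Z$ and $p_l=0$, and let the form be the product if $K=\emptyset$ and zero otherwise.

The following is a known integrality property of power sums; compare \cite{CLPZ}.

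\begin{lemm}\label{lemm_power}
Let $P_1,\dots,P_m$ be monomials in the elements $(q^l-1)p_l$, $l\ne0$. There is $F\in\Z[q+q^{-1},t^{\pm1}]$ such that
\[
\br{P_1,\dots,P_m}_N=(q-1)^{-|K|}F|_{t=q^N}\qquad\text{for all }N\ge0.
\]
In particular, the form takes values in $\Z[q^{\pm1}]$ on $B_N$.
\end{lemm}

\begin{proof}
The invariant of a framed link $L$ colored by $V$ is its framed HOMFLY-PT polynomial at $a=v^N$. This polynomial lies in
\[
(v-v^{-1})^{-|L|}a^{|L|+w(L)}\,\Z[q+q^{-1},a^{\pm2}],
\]
and it vanishes at $a=1$ if $L\neq\emptyset$. By Aiston's formula \cite{Mor}, for $l>0$ the color $\frac{v^l-v^{-l}}{v-v^{-1}}p_l$ is the sum of the closures of the braids $\sigma_1\cdots\sigma_i\sigma_{i+1}^{-1}\cdots\sigma_{l-1}^{-1}$, $0\le i<l$. For negative $l$ one reverses orientations.

With our normalization, a factor $(q^l-1)p_l$ thus contributes the scalar $\pm a^l(v-v^{-1})$ and one link component whose framing is congruent to $l-1$ modulo $2$. The scalar cancels the pole and the odd power of $a$ due to this component. The link $K$ contributes $a^{2|K|}(q-1)^{-|K|}$. This gives $F$.

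Finally, the $p_l$ generate $B_N\otimes\Q$, so the values on $B_N$ lie in $\Q(q)\cap\Z[v^{\pm1}]=\Z[q^{\pm1}]$.
\end{proof}

\subsection{Quantum coordinate rings and boundary links}

In this subsection we fix $N\ge1$ and $\omega$, and work over $\Ch$ with $q=\omega e^h$ and a square root $v$. Put $\delta=(N-1,\dots,1,0)$.

Let $\cO$ be the quantum coordinate ring of $GL_N$ in the form of Dipper and Donkin \cite{DD}. It is the Hopf algebra associated with the braiding
\[
e_i\otimes e_j\longmapsto
\begin{cases}
e_j\otimes e_i&(i<j),\\
q\,e_i\otimes e_i&(i=j),\\
q\,e_j\otimes e_i+(q-1)\,e_i\otimes e_j&(i>j)
\end{cases}
\]
of $V$. It is generated by the matrix coefficients $u_{ij}$ of $V$ and the inverse of the quantum determinant. It is free over $\Ch$ and graded by $\deg u_{ij}=1$. We write $\Delta,\varepsilon,S$ for its structure maps and $\bR:\cO\otimes\cO\to\Ch$ for its universal $R$-form.

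One obtains $\cO$ from the usual quantum $GL_N$ by a bicharacter twist, followed by multiplying the braiding between degrees $d$ and $d'$ by $v^{dd'}$. The twist changes neither the coalgebra nor the link invariants. The rescaling multiplies the invariants of $C\cup K$ by the constant $v^{w(K)}$. We use this form because its Frobenius map has no signs when $r$ is even.

Quantum traces are taken with the pivotal character $\mathsf g(u_{ij})=\delta_{ij}v^{N+1-2i}$. We also use the character $\mathsf g'(u_{ij})=\delta_{ij}q^{N-i}$, which equals $v^{(N-1)d}\mathsf g$ in degree $d$.

Over each of the fields $\C((h))$ and $\Ch/(h)$, simple comodules are classified by their highest weights. So the formal character of a comodule determines its composition factors. Hence there is a ring homomorphism $\chi:B_N\to\cO$ such that
\begin{equation}\label{eq_chi}
\chi(\operatorname{ch}W)=\sum_iq^{(\delta,\lambda_i)}w_{ii}
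\end{equation}
for every comodule $W$ with a finite basis of weights $\lambda_i$ and matrix coefficients $w_{ij}$. The same formula holds modulo $h$ for comodules over $\cO/h\cO$.

Let $\mathsf d_i\in\cO$ be the diagonal coefficient of the highest weight vector of $\bigwedge^iV$. Let $I\subset\cO$ be the ideal generated by $h$ and the elements $u_{ij}^r-\delta_{ij}$.

\begin{lemm}\label{lemm_frob}
\begin{enumerate}
\item There is a Hopf algebra map $\Fr:\C[GL_N]\to\cO/h\cO$ sending the $(i,j)$ coordinate to $u_{ij}^r$. Its image is central, and modulo $h$
\[
\bR(\Fr(y)a,b)=\bR(a,\Fr(y)b)=y(1)\,\bR(a,b).
\]
\item We have $\Delta I\subset I\otimes\cO+\cO\otimes I$ and $S^{\pm1}I\subset I$. The values of $\varepsilon$, $\mathsf g'$, $\bR(\cdot,b)$ and $\bR(b,\cdot)$ on $I^k$ are divisible by $h^k$. For $b\in I$ we have $\sum b_{(2)}\otimes b_{(1)}S(b_{(3)})\in I\otimes\cO$.
\item The elements $\chi(p_{rl}-N)$, $l\in\Z$, and $\mathsf d_i^r-1$ belong to $I$.
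\end{enumerate}
\end{lemm}

\begin{proof}
(1) This is the Frobenius map of \cite{DD}; we verify what we need. For $k<l$ we have $u_{il}u_{ik}=qu_{ik}u_{il}$ and $u_{lj}u_{kj}=u_{kj}u_{lj}$. So the summands of $\Delta u_{ij}=\sum_ku_{ik}\otimes u_{kj}$ $q$-commute, and $\Delta u_{ij}^r\equiv\sum_ku_{ik}^r\otimes u_{kj}^r$ modulo $h$.

The matrix $(\bR(u_{ij},u_{kl}))_{k,l}$ is diagonal with entries in $\{1,q\}$ if $i=j$. If $i\ne j$, it is zero or $q-1$ times an off-diagonal matrix unit. Its $r$th power is therefore congruent to $\delta_{ij}$ times the identity. Together with the formula for $\Delta u_{ij}^r$, this gives $\bR(u_{ij}^r,b)\equiv\delta_{ij}\varepsilon(b)$ for all $b$. The other argument of $\bR$ is treated in the same way.

The identity $\sum\bR(a_{(1)},b_{(1)})a_{(2)}b_{(2)}=\sum b_{(1)}a_{(1)}\bR(a_{(2)},b_{(2)})$ now shows that the $u_{ij}^r$ are central modulo $h$. Their determinant is grouplike, hence invertible. This proves (1).

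(2) The ideal $I/h\cO$ is spanned by the products $\Fr(y)a$ with $y(1)=0$. The first assertions follow from (1) and the multiplicativity of characters and of $\bR$. The last follows from centrality and the invariance of $1\in GL_N$ under conjugation.

(3) The pull-back by $\Fr$ of a $GL_N$-module with character $f(x_1,\dots,x_N)$ has character $f(x_1^r,\dots,x_N^r)$. On its weights, $q^{(\delta,\lambda)}\equiv1$. So \eqref{eq_chi} gives $\chi(p_{rl})\equiv\Fr(X\mapsto\operatorname{tr}X^l)$.

The diagonal coefficient of a one-dimensional highest weight space depends only on that weight, since it equals the corresponding coefficient of the simple comodule. Compare $(\bigwedge^iV)^{\otimes r}$ with the pull-back of $\bigwedge^i\C^N$. We see that $\mathsf d_i^r$ is congruent to the image under $\Fr$ of a principal minor. These two functions on $GL_N$ take the values $N$ and $1$ at the identity.
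\end{proof}

We use the universal invariant of bottom tangles \cite{H2} in its dual form. For a bottom tangle $W$ with $n$ components it is a functional $J_W$ on $\cO^{\otimes n}$. To compute it, one applies an iterated coproduct to each argument and evaluates the factors, after powers of $S$, by $\bR^{\pm1}$ at the crossings and by $\varepsilon$ or $\mathsf g^{\pm1}$ at the extrema.

Open $C\cup K$ to a bottom tangle $T$ along arcs that avoid the Seifert surfaces. Insert $\chi(p_1)$ in the arguments belonging to $K$, and denote the resulting functional on $\cO^{\otimes m}$ by $J_T$. After multiplying $J_T$ by a fixed power of $v$, we have
\begin{equation}\label{eq_JT}
\br{f_1,\dots,f_m}_N=J_T(\chi(f_1)\otimes\dots\otimes\chi(f_m)).
\end{equation}

\begin{prop}\label{prop_boundary}
We have $J_T(I^{k_1}\otimes\dots\otimes I^{k_m})\subset h^{k_1+\dots+k_m}\Ch$.
\end{prop}

\begin{proof}
\emph{Step 1: arbitrary tangles.} Let $I_n\subset\cO^{\otimes n}$ be the ideal generated by the $n$ copies of $I$. Call a functional \emph{moderate} if it maps $I_n^k$ into $h^{\lceil k/2\rceil}\Ch$ for all $k$. By Lemma \ref{lemm_frob}(2), $\varepsilon$ and $\mathsf g'$ are moderate. So is $\bR$, because $\bR(I^i,I^j)\subset h^{\max(i,j)}\Ch$. Moderate functionals are closed under tensor products, and under composition with permutations and with $\Delta$ or $S^{\pm1}$ in one argument.

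Given a diagram of a bottom tangle $W$, let $J'_W$ be the functional computed with $\mathsf g'$ in place of $\mathsf g$. It is moderate. On tensors of a fixed multidegree, $J_W$ is $J'_W$ times a fixed power of $v$.

\emph{Step 2: all $k_i\le1$.} Shrink the $i$th Seifert surface, of genus $g_i$, to a disk near the bottom with $2g_i$ bands. The cores of the bands and the components of $K$ form a bottom tangle $W$. By the formula for boundary tangles \cite[\S9]{H2}, applied to the bands,
\[
J_T=J_W\circ\big(\Upsilon_{g_1}\otimes\dots\otimes\Upsilon_{g_m}\otimes\chi(p_1)^{\otimes|K|}\big)
\]
up to a power of $v$. Here $\Upsilon_g:\cO\to\cO^{\otimes2g}$ is dual to the product of $g$ braided commutators.

Only the shape of $\Upsilon_g$ matters. It applies an iterated coproduct and evaluates some of the factors, with antipodes, by $\bR^{\pm1}$. Each output position receives the product of one remaining factor and the antipode of another. If $\bR$ is replaced by $\varepsilon\otimes\varepsilon$, this is the formula for pull-back by a product of $g$ commutators $\mathrm{com}:GL_N^{2g}\to GL_N$.

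Thus the image of $\Upsilon_g$ has multidegree zero. By Lemma \ref{lemm_frob}(1), modulo $h$,
\[
\Upsilon_g(\Fr(y)a)=\Fr^{\otimes2g}(y\circ\mathrm{com})\,\Upsilon_g(a).
\]
The differential of $\mathrm{com}$ at the identity is zero. So if $y(1)=0$, then $y\circ\mathrm{com}$ vanishes there to second order. Hence $\Upsilon_g(I)\subset I_{2g}^2+(h)$. The argument of $J_W$ therefore has a fixed multidegree and lies in $(I_n^2+(h))^{k_1+\dots+k_m}$. Step 1 gives the claim.

\emph{Step 3: the general case.} We use induction on $\sum_i\max(k_i-1,0)$, for all admissible pairs at once. Suppose that $k_i\ge2$. Let $T'$ be the bottom tangle obtained by doubling the $i$th component. Its two new components bound parallel copies of the old surface, so the induction hypothesis applies to $T'$.

Doubling corresponds to the transmuted product $*$ of $\cO$ \cite{H2,Ma}. That is, $J_{T'}(\cdots\otimes a\otimes b\otimes\cdots)=J_T(\cdots\otimes a*b\otimes\cdots)$, and the ordinary product is recovered by
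\[
ab=\sum\bR\big(b_{(1)}S(b_{(3)}),a_{(2)}\big)\;a_{(1)}*b_{(2)} .
\]
Take $a\in I^{k_i-1}$ and $b\in I$. We have $\Delta a\in\sum_jI^{k_i-1-j}\otimes I^j$. By Lemma \ref{lemm_frob}(2), and since $h\in I$,
\[
ab\in\sum_jh^jI^{k_i-1-j}*I\subset I^{k_i-1}*I .
\]
The induction hypothesis for $T'$ completes the proof.
\end{proof}

Put $\Pi(x)=\prod_{i<j}(x_i-x_j)$. For $n\in\Z^N$ write $q^n=(q^{n_1},\dots,q^{n_N})$, and set
\[
X_N=\{n\in\Z^N\mid|n|=|\delta|\},\qquad D(n)=\Pi(q^n)/\Pi(q^\delta)\in\Z[q^{\pm1}].
\]
Note that $s_\mu(q^\delta)=D(\mu+\delta)$. Let $\mathcal B_N\subset B_N\otimes\C((h))$ be the $\Ch$-algebra generated by $B_N$ and the elements $(p_{rl}-N)/h$, $l\in\Z$.

For an integer $k$, the element $y=q^{rk}-1$ is divisible by $h$, and
\begin{equation}\label{eq_log}
hk=\tfrac1r\log(1+y),\qquad\omega^k=q^k(1+y)^{-1/r}.
\end{equation}
Both series in $y$ converge uniformly in $k$.

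\begin{prop}\label{prop_max}
For $f_1,\dots,f_m\in\mathcal B_N$ and each $i$, we have
\begin{equation}\label{eq_max}
\ord\br{f_1,\dots,f_m}_N\ \ge\ \inf_{n\in X_N}\ord\big(D(n)f_i(q^n)\big).
\end{equation}
\end{prop}

\begin{proof}
We may take $i=1$. Put $\phi(a)=J_T(a\otimes\chi(f_2)\otimes\dots\otimes\chi(f_m))$. By Lemma \ref{lemm_frob}(3) we have $\chi(\mathcal B_N)\subset\sum_kh^{-k}I^k$. Proposition \ref{prop_boundary} therefore gives $\phi(I^k)\subset h^k\Ch$.

The functional $\phi$ is the invariant of a tangle with one open strand. It acts on $V_\mu$ by a scalar $\phi_\mu$, and
\begin{equation}\label{eq_scalar}
\br{s_\mu,f_2,\dots,f_m}_N=D(\mu+\delta)\,\phi_\mu .
\end{equation}
The framing and linking numbers of $C_1$ vanish, so tensoring $V_\mu$ with the determinant does not change $\phi_\mu$. Evaluating on a highest weight vector gives
\[
\phi_\mu=\phi(\mathsf d_1^{k_1}\cdots\mathsf d_{N-1}^{k_{N-1}}),\qquad k_l=\mu_l-\mu_{l+1}.
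\]
Since $\mathsf d_l^r-1\in I$, every $j$-fold difference of step $r$ in the variables $k_l$ is divisible by $h^j$. So $\phi_\mu$ is quasi-polynomial in $k\in\N^{N-1}$, and its coefficient of $h^j$ has total degree at most $j$. Let $\psi(\nu)$ be its quasi-polynomial extension, regarded as a function of $\nu=\mu+\delta\in\Z^N$.

We claim that $\psi$ is symmetric. By linearity we may assume for this that $f_2,\dots,f_m\in B_N$. Then \eqref{eq_scalar} shows that $\phi_\mu$ is a rational function of $q$, independent of $\omega$, whose denominator is a product of cyclotomic polynomials. It has no pole at any $\omega$, so it lies in $\Z[q^{\pm1}]$. By Lemma \ref{lemm_newton}, the functions $\psi$ for the various $\omega$ are the expansions of one function $\Z^N\to\Lambda$. By Fact \ref{fact_habiro} it is enough to treat $\omega=1$. There $\phi_\mu$ is the eigenvalue of a central element of $U_h(\mathfrak{gl}_N)$. By the Harish-Chandra theorem, each of its coefficients is a symmetric polynomial in $\mu+\delta$. This proves the claim.

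Define a linear functional $\ell$ on Laurent polynomials in $x$ by $\ell(x^\nu)=\Pi(q^\nu)\psi(\nu)$. The right-hand side is antisymmetric in $\nu$. The Weyl character formula and \eqref{eq_scalar} therefore give
\[
\br{f,f_2,\dots,f_m}_N=\frac{\ell(f\,\Pi)}{N!\;\Pi(q^\delta)} .
\]

Fix $j$. By the degree bound, $\psi(\nu)$ is congruent modulo $h^j$ to a polynomial over $\Ch$ in the functions $\omega^{\nu_l-\nu_{l+1}}$ and $h(\nu_l-\nu_{l+1})$. By \eqref{eq_log}, it is then congruent to a polynomial over $\Ch$ in the $q^{\nu_l-\nu_{l+1}}$. Since $\Pi$ is homogeneous of degree $|\delta|$, there are finitely many $a_n\in\Ch$ with
\[
\ell(x^\nu)\equiv\sum_{n\in X_N}a_nq^{(n,\nu)}\pmod{h^j}\qquad\text{for all }\nu\in\Z^N.
\]
Letting $j\to\infty$, we find that $\ell(f_1\Pi)$ is a limit of $\Ch$-linear combinations of the values $f_1(q^n)\Pi(q^n)$, $n\in X_N$. Division by $N!\,\Pi(q^\delta)$ gives \eqref{eq_max}.
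\end{proof}

\subsection{Main theorem and its proof}\label{sub_main}

An element $f\in\mathcal B_N$ defines a function $n\mapsto f(q^n)$ from $X_N$ to $\Ch$. Let $\mathcal F_N$ be the algebra of uniform limits of these functions. By Proposition \ref{prop_max}, the form $\br{\,\cdots}_N$ depends only on the functions, and it extends continuously to $\mathcal F_N$. The inequality \eqref{eq_max} persists. By homogeneity it also holds when the $i$th argument lies in $\mathcal F_N[h^{-1}]$ and the others lie in $\mathcal F_N$. For $N=0$ the set $X_0$ is a point and these statements are trivial.

With $\|n\|^2=\sum n_i^2$, define the twist function on $X_N$ by
\[
\theta(n)=q^{(\|n\|^2-\|\delta\|^2)/2}.
\]
The exponent is an integer. If $n=\mu+\delta$ with $\mu$ dominant, then $\theta(n)$ is the eigenvalue of a positive curl on $V_\mu$. We factor it as
\begin{equation}\label{eq_factor}
\theta=\gamma\,e^{\kappa}\,e^{-h\|\delta\|^2/2},\qquad
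\gamma(n)=\omega^{(\|n\|^2-\|\delta\|^2)/2},\quad\kappa(n)=\tfrac h2\|n\|^2 .
\end{equation}

\begin{lemm}\label{lemm_twist}
Let $\mathcal N\subset\N$ be a finite set of ranks, all congruent modulo $r$. The following approximations can be made with complex coefficients independent of $N\in\mathcal N$.
\begin{enumerate}
\item $\kappa$ is a uniform limit of linear combinations of the $(p_{rl}-N)/h$.
\item $\gamma^{\pm1}$ is a uniform limit of polynomials in the $p_l$ with $r\nmid l$.
\end{enumerate}
In particular $\theta^{\pm1}\in\mathcal F_N$.
\end{lemm}

\begin{proof}
By \eqref{eq_log}, $\kappa=(2r^2h)^{-1}\sum_i(\log x_i^r)^2$. Truncating the series in $x_i^r-1$ gives (1).

For $0<k<r$ put $\pi_k(n)=\sum_i\omega^{kn_i}$. By \eqref{eq_log}, this is a uniform limit of linear combinations of the $p_{k+rl}$, with coefficients independent of $N$. Choose $\eta$ with $\eta^2=\omega$ and $\eta^{r^2}=1$, so that $\eta^{a^2}$ depends only on $a$ modulo $r$. If $m_a(n)$ is the number of entries of $n$ congruent to $a$, then
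\[
\gamma(n)=\prod_{a\in\Z/r}\eta^{a^2(m_a(n)-m_a(\delta))},\qquad
m_a(n)-m_a(\delta)=\frac1r\sum_{k=1}^{r-1}\omega^{-ak}\big(\pi_k(n)-\pi_k(\delta)\big).
\]
The number $\pi_k(\delta)=(\omega^{kN}-1)/(\omega^k-1)$ is the same for all $N\in\mathcal N$. So $\gamma$ is one and the same function of $(\pi_1,\dots,\pi_{r-1})$ for these $N$. This vector takes finitely many values on $\bigcup_{N\in\mathcal N}X_N$. By interpolation $\gamma^{\pm1}$ is a polynomial in it, which gives (2).

Finally, $e^{\pm\kappa}$ converges uniformly because the values of $\kappa$ are divisible by $h$.
\end{proof}

For a presentation of $(M,K)$ as in Lemma \ref{lemm_presentation}, and for each $\omega$, we now have a series
\[
Z_{N,\omega}=\br{\theta^{\epsilon_1},\dots,\theta^{\epsilon_m}}_N\in\Ch .
\]

\begin{thm}\label{thm_main}
There is a unique $\cZ(M,K)\in\widehat\cR$ such that $T_\omega\cZ_N(M,K)=Z_{N,\omega}$ for all $N\ge0$ and all $\omega$. It is independent of the presentation, and it satisfies (1)--(3) of Theorem \ref{thm_intro}.
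\end{thm}

The theorem will follow from the next four lemmas.

\begin{lemm}\label{lemm_integral}
For each $N$, the family $Z_N=(Z_{N,\omega})_\omega$ belongs to $\Lambda$.
\end{lemm}

\begin{proof}
The symmetric polynomial
\[
Q(n)=\tfrac12\big(\|n\|^2-\|\delta\|^2+(|n|-|\delta|)^2\big)
\]
has integer coefficients, and $\theta=q^Q$ on $X_N$. So $q^{\pm Q}$ is quasi-polynomial on $\Z^N$ at every $\omega$. Truncate its expansion in Lemma \ref{lemm_newton} to $k_1,\dots,k_N\le l$. This gives $\theta_l^{\pm}\in P_l^{-1}B_N[q^{\pm1}]$, where $P_l$ is a product of cyclotomic polynomials. The values of $\theta_l^\pm$ on $X_N$ lie in $\Z[q^{\pm1}]$, and $\theta_l^\pm\to\theta^{\pm1}$ uniformly at every $\omega$.

We show by induction on $j$ that
\[
\br{\theta^{\epsilon_1},\dots,\theta^{\epsilon_j},f_{j+1},\dots,f_m}_N\in\Lambda\qquad\text{for all }f_{j+1},\dots,f_m\in B_N.
\]
The case $j=0$ is Lemma \ref{lemm_power}. Assume the case $j$, and put $\theta_l^\pm$ in position $j+1$. The result lies in $P_l^{-1}\Lambda$. By \eqref{eq_max} for that position it has no pole at any $\omega$, so it lies in $\Lambda$. By \eqref{eq_max} again, it converges at every $\omega$ to the bracket with $\theta^{\pm1}$ in that position. Since $\Lambda$ is closed, the case $j+1$ follows.
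\end{proof}

Let $r>N\ge2$ and $\omega=e^{2\pi i/r}$. We recall the WRT invariant from \cite[Chapters 3 and 4]{BK}. Let $\lambda$ run over the simple objects of the modular category of $\mathfrak{sl}_N$ at level $r-N$, with dimensions $d_\lambda$ and twists $\vartheta_\lambda$. Put
\[
\Omega^\epsilon=\Big(\sum_\lambda d_\lambda^2\vartheta_\lambda^{-\epsilon}\Big)^{-1}\sum_\lambda d_\lambda\vartheta_\lambda^{-\epsilon}V_\lambda .
\]
The evaluation of $C\cup K$, with $C_i$ colored by $\Omega^{\epsilon_i}$ and $K$ by $V$, is an invariant of $(M,K)$. We normalize it by the factor $v^{(N-1)|K|}\vartheta_V^{-w(K)}$, where $v=e^{\pi i/r}$, and call the result $\tau_{N,r}(M,K)$. The number $w(K)$ is the same in $M$ and in $S^3$. We also use the blow-down formula \cite[\S3.1]{BK}: a meridian colored by $\Omega^\epsilon$ acts on a simple object $V_\mu$ by $\vartheta_\mu^\epsilon$.

\begin{lemm}\label{lemm_wrt}
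For $r>N\ge2$, the value of $Z_N$ at $\omega=e^{2\pi i/r}$ is $\tau_{N,r}(M,K)$.
\end{lemm}

\begin{proof}
Let $f^\epsilon\in B_N\otimes\C$ be obtained from $\Omega^\epsilon$ by replacing $V_\lambda$ with $e^{-\pi i(N-1)|\lambda|/r}s_\lambda$. For an admissible pair the $\mathfrak{sl}_N$ and $\mathfrak{gl}_N$ invariants differ by $v^{w(K)/N}$, which cancels in the normalization. Hence
\[
\tau_{N,r}(M,K)\equiv\br{f^{\epsilon_1},\dots,f^{\epsilon_m}}_N\pmod h .
\]
The blow-down formula says that $f^\epsilon(\omega^n)=\gamma(n)^\epsilon$ for all $n\in X_N$ with $n_1>\dots>n_N>n_1-r$. Both sides are invariant under permutations of $n$, and under adding $r\alpha$ with $\alpha\in\Z^N$ and $|\alpha|=0$. So the equality holds whenever the $n_i$ are distinct modulo $r$.

For the other $n$ we have $D(n)\equiv0$ modulo $h$, because $\Pi(\omega^\delta)\ne0$. Thus $D\cdot(f^\epsilon-\theta^\epsilon)$ is divisible by $h$ on all of $X_N$. By \eqref{eq_max}, we can replace $f^{\epsilon_i}$ with $\theta^{\epsilon_i}$, one position at a time, without changing the bracket modulo $h$.
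\end{proof}

\begin{lemm}\label{lemm_rank}
On each residue class of $N\ge0$ modulo $r$, the coefficient of $h^j$ in $Z_{N,\omega}$ is a polynomial in $N$ of degree at most $(2m+1)j+\beta$.
\end{lemm}

\begin{proof}
Fix the class. Say that a $\C((h))$-valued function of $N$ has \emph{excess at most $d$} if, for every $j$, its coefficient of $h^j$ is a polynomial of degree at most $j+d$. Such bounds add under multiplication. The functions $q^{\pm N}=\omega^{\pm N}e^{\pm Nh}$ and the elements of $\Ch$ have excess at most $0$. The functions $N$ and $h^{-1}$ have excess at most $1$.

For $l\neq0$, the element $q^l-1$ has order $1$ if $r\mid l$ and is a unit otherwise. Consider a bracket of monomials in the $p_l$ in which $d$ factors have $r\mid l$; we allow $p_0=N$. By Lemma \ref{lemm_power}, it has excess at most $d+\beta$.

For $k\in\N^m$ put
\[
W_k(N)=\br{\gamma^{\epsilon_1}\kappa^{k_1},\dots,\gamma^{\epsilon_m}\kappa^{k_m}}_N .
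\]
Let $\mathcal N$ be a finite subset of the class. By Lemma \ref{lemm_twist}, on $\mathcal N$ the function $W_k$ is a limit of functions of excess at most $2|k|+\beta$. So its coefficient of $h^j$ agrees on $\mathcal N$ with a polynomial of degree at most $j+2|k|+\beta$. This bound does not depend on $\mathcal N$. Hence the coefficient is such a polynomial on the whole class.

On the other hand, \eqref{eq_max} gives $\ord W_k(N)\ge\max_ik_i$ for every $N$. By \eqref{eq_factor},
\[
Z_{N,\omega}=\exp\Big(-\frac h2\|\delta\|^2\sum_i\epsilon_i\Big)\sum_{k\in\N^m}W_k(N)\prod_i\frac{\epsilon_i^{k_i}}{k_i!}.
\]
Only terms with all $k_i\le j$ contribute to the coefficient of $h^j$ in the sum. That coefficient therefore has degree at most $(2m+1)j+\beta$. Since $\|\delta\|^2$ is cubic in $N$, the coefficient of $h^j$ in the exponential has degree at most $3j$. The exponential is $1$ if $m=0$, so the bound holds for the product.
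\end{proof}

\begin{lemm}\label{lemm_tsuji}
Let $K=\emptyset$, $\xi=t_{c_1}^{\epsilon_1}\cdots t_{c_m}^{\epsilon_m}$ and $A=-e^{h/4}$. Then $Z(\xi)=Z_{2,1}$.
\end{lemm}

\begin{proof}
By \cite[\S3.1]{Ts1}, $\zeta$ is a homomorphism for the Baker--Campbell--Hausdorff product, and for a separating curve $c$
\[
\frac{\zeta(t_c)}{-A+A^{-1}}=G(c),\qquad G(c)=\frac1h\Big(\operatorname{arccosh}\frac{-c}2\Big)^2-\frac h4 .
\]
Here the square is a power series in $c+2$ without constant term. Hence
\[
Z(\xi)=\sum_{k\in\N^m}e_*\big(G(c_1)^{k_1}\cdots G(c_m)^{k_m}\big)\prod_i\frac{\epsilon_i^{k_i}}{k_i!}.
\]
For a link $L$ with zero linking matrix, the Kauffman bracket is $(-1)^{|L|}J_L(V,\dots,V)$ with $N=2$ and $v=A^2$. So, with $y=-v^{-1}p_1$,
\[
e_*(c_1^{l_1}\cdots c_m^{l_m})=\br{y^{l_1},\dots,y^{l_m}}_2 .
\]
We have $(y+2)/h\in\mathcal B_2$, so the truncations of $G(y)$ lie in $\mathcal B_2$. At $n=(l+1,-l)\in X_2$ the value of $y$ is $-2\cosh((2l+1)h/2)$. The truncations therefore converge uniformly to $l(l+1)h=\log\theta(n)$. The continuity of $e_*$ and of the bracket gives the lemma.
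\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemmas \ref{lemm_integral} and \ref{lemm_rank}, the function $N\mapsto Z_N$ satisfies the hypothesis of Lemma \ref{lemm_newton}. So $Z_N=\sum_ka_k\mathsf b_k(q^N)$ for a unique sequence $a_k\to0$ in $\Lambda$. Put $\cZ(M,K)=\sum_ka_k\mathsf b_k(t)$.

For $N\ge2$, Lemma \ref{lemm_wrt} and Fact \ref{fact_habiro} show that $Z_N$ depends only on $(M,K)$. For $N\le1$ we have $\theta=1$. Thus $Z_1=1$, and $Z_0$ is $1$ or $0$ according as $K$ is empty or not. Hence $\cZ(M,K)$ is an invariant.

By \cite[Theorem 1.1]{HL}, $J_M^{\mathfrak{sl}_N}\in\Lambda$ also takes the value $\tau_{N,r}(M)$ at $e^{2\pi i/r}$ for large primes $r$. With Lemma \ref{lemm_wrt} and Fact \ref{fact_habiro}, this gives (1). Statement (2) is Lemma \ref{lemm_tsuji}. Statement (3) is Lemma \ref{lemm_rank} for $N\ge0$, and it extends to $N<0$ by Lemma \ref{lemm_newton}.
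\end{proof}

\bigskip

We turn to some properties of the invariant.

\begin{prop}
For a Conway triple $(K_+,K_-,K_0)$ in $M$, we have
\[
t\,\cZ(M,K_+)-\cZ(M,K_-)=(q-1)(t/q)^{s}\,\cZ(M,K_0),
\]
where $s=0$ for a self-crossing and $s=1$ for a crossing of two components.
\end{prop}

\begin{proof}
In the proof of Lemma \ref{lemm_presentation}, choose the handlebody to contain $K_+$ and the ball where the links differ. The three links then share the surgery link $C$. The HOMFLY-PT relation, with our normalization, is the stated relation for the three brackets at $t=q^N$. It passes to limits.
\end{proof}

\begin{prop}\label{prop_dual}
For all $N\in\Z$ we have $\cZ_{-N}(M)(q)=\cZ_N(M)(q^{-1})$.
\end{prop}

\begin{proof}
By Fact \ref{fact_habiro} it suffices to show that $Z_{N,1}\in\C[N][[h]]$ is invariant under $(N,h)\mapsto(-N,-h)$. Take $\omega=1$ and $v=e^{h/2}$. Since $|n|=|\delta|$ on $X_N$,
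\[
\log\theta=\frac1{2h}\sum_i\big(\log(vx_i)\big)^2-\frac h{24}N(4N^2-1).
\]
The last term is invariant. Truncate the first term in powers of $vx_i-1$. This gives elements of $\mathcal B_N$ that are complex linear combinations of $N/h$ and of
\[
\frac{v^lp_l}h=\frac{(q^l-1)p_l}{h(v^l-v^{-l})}\qquad(l>0),
\]
with coefficients independent of $N$. By Lemma \ref{lemm_power}, brackets of polynomials in these elements are invariant. The truncations and the exponential series converge uniformly in both $n$ and $N$. So \eqref{eq_max} shows that the limit $Z_{N,1}$ is invariant.
\end{proof}

\begin{cor}\label{cor_period}
Put $J_M^{\mathfrak{sl}_0}=J_M^{\mathfrak{sl}_1}=1$. For $N,N'\ge0$ we have in $\Lambda$
\begin{align*}
J_M^{\mathfrak{sl}_N}(q)&\equiv J_M^{\mathfrak{sl}_{N'}}(q)\pmod{q^{N-N'}-1},\\
J_M^{\mathfrak{sl}_N}(q)&\equiv J_M^{\mathfrak{sl}_{N'}}(q^{-1})\pmod{q^{N+N'}-1}.
\end{align*}
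In particular, let $r\ge1$ and let $N_0$ be the remainder of $N$ modulo $r$. The value of $J_M^{\mathfrak{sl}_N}$ at $e^{2\pi i/r}$ is $\tau_{N_0,r}(M)$ if $N_0\ge2$, and it is $1$ if $N\equiv0,\pm1\pmod r$.
\end{cor}

\begin{proof}
By Theorem \ref{thm_intro}(3) with $j=0$, the value $\cZ_N(M)(\omega)$ depends only on $N\in\Z$ modulo $r$. Combine this with Proposition \ref{prop_dual} and the divisibility criterion in $\Lambda$.
\end{proof}

At primitive roots of order $N+N'$, the second congruence is level-rank duality for integral homology spheres; compare \cite{KT}.

\section{Example}

Let $P$ be the Poincar\'e sphere, oriented as in \cite[Section 4]{Ts1}. It has a presentation with $m=1$. Its $\mathfrak{sl}_2$ invariant is known to be (see \cite{H3})
\[
\cZ_2(P)=\frac1{1-q}\sum_{n\ge0}q^n(1-q^{n+1})\cdots(1-q^{2n+1}).
\]
The expansion begins $1-6(q-1)+45(q-1)^2-464(q-1)^3$, in agreement with the series $z(P)$ computed in \cite{Ts1}.

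If $\omega$ has order $5$, only the terms $n=0,1$ survive. Corollary \ref{cor_period} then gives the value in every rank:
\[
J_P^{\mathfrak{sl}_N}(\omega)=
\begin{cases}
1&(N\equiv0,1,4\bmod5),\\
\omega+\omega^2-\omega^4&(N\equiv2\bmod5),\\
\omega^4+\omega^3-\omega&(N\equiv3\bmod5).
\end{cases}
\]

Now put $q=e^h$. By Theorem \ref{thm_intro}(3), the coefficient of $h$ in $\cZ_N(P)$ has degree at most $3$ in $N$. It vanishes at $N=0,\pm1$ and equals $-6$ at $N=2$. Hence
\[
\cZ_N(P)=1-N(N^2-1)h+O(h^2),
\]
and the degree bound is attained.

This also shows that the denominators in $\cR$ are needed. For an element of
\[
\varprojlim_n\Lambda[t]/((t-q)\cdots(t-q^n)),
\]
the coefficient of $h$ at $t=q^N$ is an affine function of $N\ge1$. So no element of that ring specializes to all the $J_P^{\mathfrak{sl}_N}$. As we recall it, that is the ring proposed in \cite[\S7.5]{Pr}. Theorem \ref{thm_main} shows that the unification exists once it is replaced by $\widehat\cR$.

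\end{document}
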